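# Exact series solutions to Teukolsky equations for massive fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the radial equation of a fermion of mass $\mu$ and frequency $\omega$ around a subextremal Kerr or Kerr–Newman black hole, without assuming that any parameter is small. A single scalar three-term recurrence gives a hypergeometric series that reaches the horizon and a Coulomb series that reaches infinity. The renormalized angular momentum $\nu$ is given by an explicit determinant, and the scattering amplitudes by factorially convergent sums. For Kerr and $j\ge3/2$ we expand $\nu$ through third order in $\omega$ and $\mu$. Its mass corrections, previously reported to vanish, are nonzero. For $j=1/2$ we find the leading term and show that $\nu$ has no double power series.

## I. Introduction

The scattering of massless waves by a rotating black hole is governed by the Teukolsky equation [1]. Building on Leaver's Coulomb series [2], Mano, Suzuki and Takasugi (MST) solved it with two expansions that share one three-term recurrence [3]. Both depend on the renormalized angular momentum $\nu$, which is a monodromy exponent [4].

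The massive Dirac equation also separates [5]. Its angular part is well understood through Jacobi series, continued fractions and convergent perturbation theory [6,7]. The radial part has an extra singular point and is of generalized Heun type [8]. It has been treated by a power series with a matrix recurrence [9] and by matched asymptotic expansions at small coupling [10]. As a first-order system it belongs to the linear problems of Painlevé V [11], whose connection theory, like that of conformal blocks, has been applied to massless fields [12].

The closest work is that of Villani [13,14], who sought the massive analogue of the MST construction. He distinguished four regimes, according to the sizes of the mass and the frequency, and obtained a seven-term recurrence. For small mass he concluded that $\nu$ receives no mass correction through second order.

In this paper we obtain one solution for all four regimes. It consists of:

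1. a three-term recurrence, Eq. (14), with convergent inner and outer series and their matching constant;
2. an explicit formula for $\nu$, Eq. (25);
3. exact reflection and transmission coefficients, Eq. (29);
4. the low-energy expansion of $\nu$, Eqs. (36)–(39), which corrects that of [13].

The two-series scheme is due to MST, and the determinant argument adapts Hill's [15]. The new ingredient is that the first-order Dirac system contains two matrices of rank one. Each reduces a matrix recurrence to a scalar one, and the two scalar recurrences turn out to be equivalent.

Section II states the equations, Section III solves the radial one, and Section IV treats small mass. Section V concludes. The contiguous relations are derived in Appendix A.

## II. Teukolsky equations for massive fermions

We set $G=c=\hbar=1$ and use the conventions of [9]. The separated equations are

$$\sqrt\Delta\,(\partial_r-iK/\Delta)R_1=(\lambda+i\mu r)R_2,\qquad \sqrt\Delta\,(\partial_r+iK/\Delta)R_2=(\lambda-i\mu r)R_1,\tag{1}$$

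$$\begin{aligned}(\partial_\theta+\tfrac12\cot\theta-m\csc\theta+a\omega\sin\theta)S_1&=(\lambda+a\mu\cos\theta)S_2,\\(\partial_\theta+\tfrac12\cot\theta+m\csc\theta-a\omega\sin\theta)S_2&=(-\lambda+a\mu\cos\theta)S_1,\end{aligned}\tag{2}$$

where $\Delta=r^2-2Mr+a^2$ and $K=(r^2+a^2)\omega-am$. Eliminating one component of (1) gives the massive Teukolsky equation. Its extra singularity, at $r=\pm i\lambda/\mu$, is absent from (1), so we keep the first-order form.

We use two facts about (2), from Section II of [7].

- Each eigenvalue $\lambda$ is analytic in real $(a\omega,a\mu)$ and equals $\kappa=\pm(j+\frac12)$ at the origin.
- The components of $\sqrt{\sin\theta}\,S$ are entire functions of $\cos\theta$ multiplied by $\sin^{|m|}\theta\,\sin\frac\theta2$ or $\sin^{|m|}\theta\,\cos\frac\theta2$.

With

$$d=\sqrt{M^2-a^2},\qquad \epsilon=2M\omega,\qquad \mathcal K=2M^2\omega-am,\tag{3}$$

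we have

$$\Delta=(r-M)^2-d^2,\qquad K=\omega\Delta+\epsilon(r-M)+\mathcal K.\tag{4}$$

Section III uses only (4). It therefore covers a Kerr–Newman hole of charge $q$ and a fermion of charge $q'$, with $d^2=M^2-a^2-q^2$, $\epsilon=2M\omega-qq'$ and $\mathcal K=(2M^2-q^2)\omega-am-Mqq'$.

The system (1) is traceless, and its coefficients are single-valued for large $|r|$. As in [4], we define $\nu$ by writing the eigenvalues of its monodromy around a large circle as $e^{\pm2\pi i(\nu+1/2)}$. Then $\cos2\pi\nu$ is an entire function of $(M,d,\epsilon,\mathcal K,\omega,\mu,\lambda)$.

## III. Solution of the radial equation

### A. General properties

Assume $d>0$ and $\omega^2\ne\mu^2$; the frequency may be complex. Let $k^2=\omega^2-\mu^2$, with $\omega+k\neq0$, and define

$$\eta=\frac{\epsilon\omega-M\mu^2}{k},\quad E=\epsilon k\eta,\quad t=-4ikd,\quad \zeta=\frac{\mu}{\omega+k},\quad \tau=\frac{\mathcal K}{d},\quad \sigma=i\tau-\tfrac12 .\tag{5}$$

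Put $r_\pm=M\pm d$, $z=(r-r_-)/2d$ and

$$R=e^{-tz/2}(z-1)^{-i(\tau+\epsilon)/2}z^{-i(\tau-\epsilon)/2}\begin{pmatrix}\sqrt{z-1}\,w_1\\ \sqrt z\,w_2\end{pmatrix}.\tag{6}$$

Then (1) becomes

$$(z-Z)(\partial_z-B)w=(\sigma+G)w,\tag{7}$$

where

$$G=\begin{pmatrix}i\epsilon&\lambda+i\mu r_+\\ \lambda-i\mu r_-&-i\epsilon\end{pmatrix},\qquad Z=\mathbf e\mathbf e^T,\qquad B=\mathbf u\mathbf v^T,\tag{8}$$

with $\mathbf e=(1,0)^T$, $\mathbf u=2id(\mu,-\omega-k)^T$ and $\mathbf v=(\zeta,1)^T$. The matrix $\Pi=B/t$ is a projector, and $\operatorname{tr}\Pi G=-i\eta$. Moreover $G^2=g^2$, where

$$g^2=(\lambda+i\mu d)^2+M^2\mu^2-\epsilon^2 .$$

We look for solutions $R$ with monodromy multiplier $e^{2\pi i\gamma}$. We write $\gamma_n=\gamma+n$ and assume

$$2\gamma,\quad\gamma\pm g,\quad\gamma\pm i\epsilon,\quad\gamma\pm i\eta,\quad\gamma\pm\sigma\ \notin\mathbb Z .\tag{9}$$

The excluded values are discussed in Section III F. We also abbreviate

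$$D_\gamma=\gamma^2-g^2,\qquad P_\gamma=\omega\gamma^2-\mu(\lambda+i\mu d)\gamma+E,$$

$$\alpha_\gamma=\frac{\sigma+\gamma}{2\gamma(2\gamma-1)},\qquad A_\gamma=4id\,\alpha_\gamma=\frac1\gamma\Big(id-\frac{\mathcal K}{\gamma-1/2}\Big).$$

### B. Expansion in hypergeometric functions

Define

$$\begin{aligned}f_\gamma&=z^{\gamma+\sigma}F(-\gamma-\sigma,\,1-\gamma-i\epsilon;\,1-2\gamma;\,1/z),\\ \tilde f_\gamma&=z^{\gamma+\sigma}F(-\gamma-\sigma,\,-\gamma-i\epsilon;\,1-2\gamma;\,1/z),\\ H_\gamma&=z^{\gamma+\sigma}F(-\gamma-\sigma,\,-\gamma-i\epsilon;\,-2\gamma;\,1/z).\end{aligned}\tag{10}$$

Let $\Phi_\gamma=\operatorname{diag}(f_\gamma,\tilde f_\gamma)$, $\tilde\Phi_\gamma=\operatorname{diag}(\tilde f_\gamma,f_\gamma)$ and $S_\gamma=\gamma(2Z-1)-i\epsilon$. Appendix A gives

$$\begin{gathered}[(z-Z)\partial_z-\sigma-G]\Phi_\gamma=\tilde\Phi_\gamma(\gamma-G),\\ \Phi_\gamma=H_\gamma+\alpha_\gamma H_{\gamma-1}S_\gamma,\qquad (z-Z)H_\gamma=\tilde\Phi_{\gamma+1}+\alpha_{-\gamma}\tilde\Phi_\gamma S_\gamma .\end{gathered}\tag{11}$$

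Take $w=\sum_{n\in\mathbb Z}\Phi_{\gamma_n}\mathbf b_n$. The second relation in (11) gives

$$\mathbf v^Tw=\sum_n\xi_nH_{\gamma_n},\qquad \xi_n=\mathbf v^T(\mathbf b_n+\alpha_{\gamma_{n+1}}S_{\gamma_{n+1}}\mathbf b_{n+1}).\tag{12}$$

Equation (7) reads $[(z-Z)\partial_z-\sigma-G]w=(z-Z)\mathbf u\,\mathbf v^Tw$. By the other two relations in (11), it holds if

$$\mathbf b_n=\frac{\gamma_n+G}{D_{\gamma_n}}\,\big(\mathbf u\,\xi_{n-1}+\alpha_{-\gamma_n}S_{\gamma_n}\mathbf u\,\xi_n\big).\tag{13}$$

Matrix multiplication gives

$$\mathbf v^T(\gamma+G)\mathbf u=t(\gamma-i\eta),\qquad S_\gamma(\gamma+G)S_\gamma=(\gamma^2+\epsilon^2)(\gamma-G),$$

$$\mathbf v^TS_\gamma(\gamma+G)\mathbf u=4idP_\gamma,\qquad \mathbf v^T(\gamma+G)S_\gamma\mathbf u=4idP_{-\gamma}.$$

Substituting (13) into (12) therefore yields the **three-term recurrence**

$$\xi_n=L_{\gamma_n}\xi_{n-1}+(X_{-\gamma_n}+X_{\gamma_{n+1}})\,\xi_n+Y_{\gamma_{n+1}}\xi_{n+1},\tag{14}$$

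$$L_\gamma=\frac{t(\gamma-i\eta)}{D_\gamma},\qquad X_\gamma=\frac{A_\gamma P_\gamma}{D_\gamma},\qquad Y_\gamma=\frac{t\,\alpha_\gamma\alpha_{-\gamma}(\gamma^2+\epsilon^2)(\gamma+i\eta)}{D_\gamma}.\tag{15}$$

### C. Minimal solutions

We call a nonzero square-summable solution of (14) *minimal*. For large $|n|$ we have $L_{\gamma_n}\sim t/n$ and $Y_{\gamma_n}\sim-t/16n$. The diagonal coefficient is $O(n^{-2})$, because $X_\gamma=id\omega/\gamma+O(\gamma^{-2})$.

On a tail $n\ge N$, the matrix of (14) thus has norm $O(1/N)$. A Neumann series determines a minimal solution there from $\xi_{N-1}$, and the same holds on the negative tail. This gives

$$\frac{\xi_n}{\xi_{n-1}}\sim\frac tn\quad(n\to+\infty),\qquad \frac{\xi_n}{\xi_{n+1}}\sim-\frac t{16n}\quad(n\to-\infty).\tag{16}$$

By (9) no off-diagonal coefficient vanishes, so a minimal solution is unique up to a factor. Its existence is settled in Section III E.

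Combining the last two relations in (11), each of the sequences $y_n=f_{\gamma_n},\tilde f_{\gamma_n},H_{\gamma_n}$ obeys a recurrence

$$zy_n=y_{n+1}+O(1)\,y_n+\big(\tfrac1{16}+o(1)\big)y_{n-1},$$

whose last coefficient never vanishes. Hence $|y_n|\le c^{|n|}(|y_0|+|y_1|)$ for bounded $z$.

By (16), the series for $w$ then converges absolutely and locally uniformly on the universal cover of $\mathbb C\setminus\{0,1\}$. This justifies the rearrangements and differentiations above. The sum is not zero, because the biorthogonality relation (A5) recovers each $\xi_n$ from $\mathbf v^Tw$.

### D. Outer solution and matching

Let $\mathrm M$ be Kummer's function, and define

$$\begin{aligned}\phi_\gamma&=z^{\gamma+\sigma}\mathrm M(\gamma+1-i\eta,\,2\gamma+1,\,tz),\\ \tilde\phi_\gamma&=z^{\gamma+\sigma}\mathrm M(\gamma-i\eta,\,2\gamma+1,\,tz),\\ C_\gamma&=z^{\gamma+\sigma}\mathrm M(\gamma+1-i\eta,\,2\gamma+2,\,tz).\end{aligned}\tag{17}$$

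Put $\Psi_\gamma=\phi_\gamma\Pi+\tilde\phi_\gamma(1-\Pi)$, and let $\tilde\Psi_\gamma$ be the same with $\phi_\gamma$ and $\tilde\phi_\gamma$ exchanged. Put also $\Sigma_\gamma=\gamma(2\Pi-1)+i\eta$. Appendix A gives

$$\begin{gathered}[z(\partial_z-B)-\sigma-G]\Psi_\gamma=\tilde\Psi_\gamma(\gamma-G),\\ (\partial_z-B)\Psi_\gamma=(\gamma+\sigma)C_{\gamma-1}+t\alpha_{-\gamma}C_\gamma\Sigma_\gamma,\qquad C_{\gamma-1}=\tilde\Psi_{\gamma-1}+\frac{t\,\tilde\Psi_\gamma\Sigma_\gamma}{2\gamma(2\gamma-1)} .\end{gathered}\tag{18}$$

We now write (7) as $[z(\partial_z-B)-\sigma-G]w=\mathbf e\,\mathbf e^T(\partial_z-B)w$. For $w^C=\sum_n\Psi_{\gamma_n}\mathbf c_n$ we have

$$\mathbf e^T(\partial_z-B)w^C=\sum_n\chi_nC_{\gamma_n},\qquad \chi_n=\mathbf e^T\big[(\gamma_{n+1}+\sigma)\mathbf c_{n+1}+t\alpha_{-\gamma_n}\Sigma_{\gamma_n}\mathbf c_n\big].\tag{19}$$

The equation holds if

$$\mathbf c_n=\frac{\gamma_n+G}{D_{\gamma_n}}\Big(\mathbf e\,\chi_n+\frac{t\,\Sigma_{\gamma_n}\mathbf e}{2\gamma_n(2\gamma_n-1)}\,\chi_{n-1}\Big).\tag{20}$$

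The products needed this time are

$$\mathbf e^T(\gamma+G)\mathbf e=\gamma+i\epsilon,\qquad \Sigma_\gamma(\gamma+G)\Sigma_\gamma=(\gamma^2+\eta^2)(\gamma-G),$$

$$\mathbf e^T(\gamma+G)\Sigma_\gamma\mathbf e=-P_\gamma/k,\qquad \mathbf e^T\Sigma_\gamma(\gamma+G)\mathbf e=-P_{-\gamma}/k .$$

The resulting recurrence for $\chi_n$ has the same diagonal as (14). In place of $L_\gamma$ and $Y_\gamma$ it has, respectively,

$$\frac{t^2\alpha_\gamma\alpha_{-\gamma}(\gamma^2+\eta^2)(\gamma-i\epsilon)}{(\gamma+\sigma)D_\gamma},\qquad \frac{(\gamma+\sigma)(\gamma+i\epsilon)}{D_\gamma}.$$

It is therefore solved by the **same** $\xi_n$, after the rescaling

$$\chi_n=\varpi_n\xi_n,\qquad \varpi_0=1,\qquad \frac{\varpi_n}{\varpi_{n-1}}=\frac{t(\sigma-\gamma_n)(\gamma_n-i\epsilon)(\gamma_n+i\eta)}{4\gamma_n^2(4\gamma_n^2-1)} .\tag{21}$$

We next check convergence. By (16) and (21), $\chi_n/\chi_{n-1}\sim-t^2/16n^2$ as $n\to+\infty$, and $\chi_n/\chi_{n+1}\to1$ as $n\to-\infty$. By (A4) and the last relation in (18), each of $y_n=\phi_{\gamma_n},\tilde\phi_{\gamma_n},C_{\gamma_n}$ obeys

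$$y_n/z=y_{n-1}+O(1/n)\,y_n-\frac{t^2}{16n^2}\big(1+o(1)\big)y_{n+1}.$$

Iterate this downwards for $y_n$, and upwards for $y_n(t/4)^{2n}/(n!)^2$. For $|z|\ge z_0>1$ and $1/z_0<\vartheta<1$ we obtain

$$|y_n|\le c\,\vartheta^{|n|}(|y_0|+|y_1|)\times\begin{cases}1,&n\le0,\\ (n!)^2|4/t|^{2n},&n\ge0,\end{cases}\tag{22}$$

with $c$ independent of $z$. Thus $w^C$ converges absolutely for $|z|>1$, which includes the whole exterior. It is nonzero by (A5).

Both $w$ and $w^C$ give solutions $R$ with multiplier $e^{2\pi i\gamma}$. This eigenvalue is simple because $2\gamma\notin\mathbb Z$, so $w=\mathcal Nw^C$. Comparing the coefficients of $z^{\gamma_n+\sigma}$ in $\mathbf v^Tw$ gives

$$\mathcal N=\frac{\displaystyle\sum_{l\ge0}\frac{(-\gamma_{n+l}-\sigma)_l(-\gamma_{n+l}-i\epsilon)_l}{l!\,(-2\gamma_{n+l})_l}\,\xi_{n+l}}{\displaystyle\sum_{l\ge0}\frac{(\gamma_{n-l}+1-i\eta)_l\,t^l}{l!\,(2\gamma_{n-l}+1)_l}\,\mathbf v^T\mathbf c_{n-l}} .\tag{23}$$

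Here $n$ is any integer for which the numerator is nonzero. One exists because $\mathbf v^Tw\not\equiv0$.

### E. Determination of $\nu$

Write (14) as $\xi=\mathsf T\xi$. The matrix $\mathsf T$ is Hilbert–Schmidt and has an absolutely summable diagonal. The truncated determinants of $1-\mathsf T$ therefore converge to

$$\mathcal D(\gamma)=\det{}_2(1-\mathsf T)\,e^{-\sum_n\mathsf T_{nn}} .$$

This function vanishes exactly when a minimal solution exists [16].

The identity $P_\gamma P_{-\gamma}-k^2(\gamma^2+\epsilon^2)(\gamma^2+\eta^2)=\mu^2\gamma^2D_\gamma$ gives

$$W_\gamma:=X_\gamma X_{-\gamma}-L_\gamma Y_\gamma=\frac{\mu^2\gamma^2A_\gamma A_{-\gamma}}{D_\gamma}.\tag{24}$$

Expand a truncated determinant. In each term, the index $n$ contributes one of the factors $1$, $-X_{\gamma_n}$, $-X_{-\gamma_n}$, $W_{\gamma_n}$. These occupy, respectively, no row, row $n-1$, row $n$, or both rows. No row is occupied twice.

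Suppose first that $2g\notin\mathbb Z$. The expansion shows that $\mathcal D$ is even and has period 1. It also shows that all poles are at most simple:

- At $\gamma_n=\pm g$ or $\gamma_n=0$, only the factor with index $n$ can be singular, and its pole is simple.
- At $\gamma_n=-\frac12$, the singular quantities $A_{-\gamma_n}$ and $A_{\gamma_{n+1}}$ both occupy row $n$, so they never multiply each other.

Since $\mathcal D$ is even about every point of $\frac12\mathbb Z$, it cannot have simple poles there. Only the poles at $\pm g+\mathbb Z$ remain. The diagonal entries and the products $L_{\gamma_n}Y_{\gamma_n}$ are $O(|\gamma_n|^{-2})$, so $\mathcal D\to1$ as $|\operatorname{Im}\gamma|\to\infty$. By Liouville's theorem,

$$\mathcal D(\gamma)=\frac{\cos2\pi\gamma-\mathcal C}{\cos2\pi\gamma-\cos2\pi g}$$

for a constant $\mathcal C$. This constant is entire in the parameters. Indeed, $D_\gamma X_{\pm\gamma}$ and $D_\gamma W_\gamma$ are polynomials in them, and $\gamma$ can always be chosen away from the poles.

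To identify $\mathcal C$, take real parameters with $2\lambda\notin\mathbb Z$ and $\omega>\mu>0$, and scale $\omega,\mu,\epsilon$ towards zero. Then $\mathcal D$ has a zero near $\lambda$. To first order it satisfies $\gamma^2-g^2=A_\gamma P_\gamma+A_{-\gamma}P_{-\gamma}$, and the right side has imaginary part $-2d\mu\lambda\neq0$.

This zero therefore satisfies (9) on an open set of parameters. There Section III C produces a nonzero solution with multiplier $e^{2\pi i\gamma}$, so $\mathcal C=-\cos2\pi\nu$. By analytic continuation this holds for all parameters. Setting $\gamma=\frac14$ gives

$$\boxed{\cos2\pi\nu=-\cos(2\pi g)\,\mathcal D(\tfrac14).}\tag{25}$$

The singularities on the right are removable. Formula (25) needs no root finding, and it also holds at extremality and at $\omega^2=\mu^2$.

We conclude that, under (9), **a minimal solution exists exactly when $\gamma\equiv\pm(\nu+\frac12)$ modulo 1.** The two signs give a basis $w_\pm$ of solutions of (7).

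### F. Scattering amplitudes

Let the parameters be real, with $\omega>\mu\ge0$ and $k>0$. Put $s=\sigma+i\epsilon$, so that $\operatorname{Re}s=-\frac12$. The exponents of (7) at the horizon $z=1$ are $0$ and $s$.

The ingoing amplitude is $\mathcal I=\lim_{z\to1}w_2$, and the outgoing amplitude is $\mathcal O=\lim_{z\to1}(z-1)^{-s}w_1$. The bound of Section III C allows us to take these limits term by term. Gauss' formulas [17, §15.4(ii)] give

$$\mathcal I=\sum_n\frac{\Gamma(1+s)\Gamma(1-2\gamma_n)\,(\mathbf b_n)_2}{\Gamma(1+\sigma-\gamma_n)\Gamma(1+i\epsilon-\gamma_n)},\qquad \mathcal O=\sum_n\frac{\Gamma(-s)\Gamma(1-2\gamma_n)\,(\mathbf b_n)_1}{\Gamma(-\sigma-\gamma_n)\Gamma(1-i\epsilon-\gamma_n)} .\tag{26}$$

At infinity, (22) allows us to insert the asymptotic form of $\mathrm M$ [17, Eq. 13.7.2] term by term. We find

$$R=\mathcal A\binom{-\zeta}{1}e^{-2ikdz}z^{-i\eta}+\mathcal B\binom{1}{-\zeta}e^{2ikdz}z^{i\eta}+o(1),\tag{27}$$

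where, with principal branches,

$$\begin{aligned}\mathcal A&=\frac{\mathcal N}{1-\zeta^2}\sum_n\frac{\Gamma(2\gamma_n+1)\,t^{-\gamma_n-i\eta}}{\Gamma(\gamma_n+1-i\eta)}\,(\zeta,1)\,\mathbf c_n,\\ \mathcal B&=\frac{\mathcal N}{1-\zeta^2}\sum_n\frac{\Gamma(2\gamma_n+1)\,(-t)^{-\gamma_n+i\eta}}{\Gamma(\gamma_n+1+i\eta)}\,(1,\zeta)\,\mathbf c_n .\end{aligned}\tag{28}$$

By (16), (21) and Stirling's formula, the terms of every sum in (23), (26) and (28) are $O(c^{|n|}/|n|!)$ in the summation index.

Label the amplitudes of $w_\pm$ by $\pm$. The purely ingoing solution is $\mathcal O_-w_+-\mathcal O_+w_-$. The conserved flux is

$$|R_2|^2-|R_1|^2=|\mathcal I|^2-|\mathcal O|^2=(1-\zeta^2)(|\mathcal A|^2-|\mathcal B|^2).$$

The reflection amplitude and the transmission probability are therefore

$$\boxed{\mathbb R=\frac{\mathcal B_+\mathcal O_--\mathcal B_-\mathcal O_+}{\mathcal A_+\mathcal O_--\mathcal A_-\mathcal O_+},\qquad \mathbb T=\frac1{1-\zeta^2}\left|\frac{\mathcal I_+\mathcal O_--\mathcal I_-\mathcal O_+}{\mathcal A_+\mathcal O_--\mathcal A_-\mathcal O_+}\right|^2.}\tag{29}$$

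For $\gamma=\nu+\frac12$, condition (9) fails only on the zero set of an analytic function of the parameters, $\lambda$ included. Section III E shows that this function is not identically zero. Since $\mathbb R$ and $\mathbb T$ are continuous in the parameters, their values on this nowhere dense set are limits of (29).

## IV. Regimes of small mass

From now on the black hole is Kerr. We replace $(\omega,\mu)$ by $\delta(\omega,\mu)$ and count powers of $\delta$.

### A. Continued fraction

Define $U_n$ and $V_n$ by

$$L_{\gamma_n}\frac{\xi_{n-1}}{\xi_n}+X_{-\gamma_n}=\frac{\gamma_nA_{-\gamma_n}}{U_n-id},\qquad X_{\gamma_n}+Y_{\gamma_n}\frac{\xi_n}{\xi_{n-1}}=\frac{\gamma_nA_{\gamma_n}}{V_n+id},$$

and put

$$p(\gamma)=\omega\gamma+\mu\lambda+E/\gamma,\qquad Q(\gamma)=\gamma^2-\lambda^2+\epsilon^2-M^2\mu^2 .$$

Eliminating $\xi_n/\xi_{n-1}$ by means of (24) gives the first relation below, and row $n$ of (14) gives the second:

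$$\begin{gathered}Q(\gamma_n)=p(\gamma_n)U_n-p(-\gamma_n)V_n-\mu^2U_nV_n,\\ \Big(U_n+\frac{\mathcal K}{h_n}\Big)\Big(V_{n+1}+\frac{\mathcal K}{h_n}\Big)=d^2+\frac{\mathcal K^2}{h_n^2},\qquad h_n=\gamma_n+\tfrac12 .\end{gathered}\tag{30}$$

For the solution that decays as $n\to+\infty$, the quantity $U_0=U(\gamma)$ thus obeys

$$U(\gamma)=-\frac{\mathcal K}{h_0}+\Big(d^2+\frac{\mathcal K^2}{h_0^2}\Big)\left[\frac{\mathcal K}{h_0}-\frac{Q(\gamma_1)-p(\gamma_1)U(\gamma_1)}{p(-\gamma_1)+\mu^2U(\gamma_1)}\right]^{-1}.\tag{31}$$

The relations (30) are invariant under $(\gamma,U,V)\mapsto(-\gamma,-V,-U)$. Decay as $n\to-\infty$ therefore gives $V_0=-U(-\gamma)$, and the condition for a minimal solution is

$$Q(\gamma)=p(\gamma)U(\gamma)+p(-\gamma)U(-\gamma)+\mu^2U(\gamma)U(-\gamma).\tag{32}$$

At $\mu=0$ this reduces to the MST equation for spin $\frac12$.

Let $2\lambda\notin\mathbb Z$ and let $\gamma$ be near $\lambda$. The Neumann series on the two half-lines show that $U(\pm\gamma)$ are analytic for small $\delta$, with $U(\gamma)=-\mathcal K/h_0+O(\delta)$. The implicit function theorem then gives

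$$\nu+\tfrac12=\lambda+\sum_{n\ge1}\delta^n\Gamma_n(\lambda).\tag{33}$$

Each $\Gamma_n$ is rational in $\lambda$. It is also a polynomial in $M^2$ and $a$, homogeneous of degree $n$ in $(M,a)$.

### B. Passage to the physical eigenvalue

The physical $\lambda$ tends to the integer $\kappa$, so we must locate the poles of the $\Gamma_n$ there. Equation (32) is invariant under $(\lambda,\mu)\mapsto(-\lambda,-\mu)$. We may thus take $\kappa>0$ and allow either sign of $\mu$.

Each step in (31) costs a factor $\delta^2$, so the arguments $l\pm\gamma$ first enter (32) at order $\delta^{2l}$. There are only two sources of poles at $\lambda=\kappa$:

- the denominator $Q(2\kappa-\gamma)$, which enters at order $\delta^{4\kappa}$;
- the term $E/(\kappa-\gamma)$, which enters at order $\delta^{2\kappa+2}$, because $E=O(\delta^3)$.

Hence $\Gamma_1,\dots,\Gamma_N$ are regular at $\kappa$, with $N=5$ if $\kappa\ge2$ and $N=3$ if $\kappa=1$. If $M=0$ and $\kappa\geq2$ we may take $N=7$, since then $E=0$.

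Let $\Gamma^{(N)}$ be (33) truncated at order $N$. The function

$$\sin^2\pi(\nu-j)-\sin^2\pi\Gamma^{(N)}\tag{34}$$

is holomorphic near $(\lambda,\delta)=(\kappa,0)$. It is divisible by $\delta^{N+1}$, because this is true for $\lambda\ne\kappa$. We may therefore substitute the physical eigenvalue in it.

The terms that do not contain $M$ need not be computed. At $M=0$, the substitution

$$r=-ia\cos\theta,\qquad (R_1,R_2)=\sqrt{\sin\theta}\,(S_1,-iS_2)$$

turns (1) into (2). By Section II the angular eigenfunction is single-valued for large $|\cos\theta|$, since $|m|+\frac12$ is an integer. Thus $\sin^2\pi(\nu-j)=0$ at $M=0$.

For $\kappa\ge2$, Eq. (34) with $N=7$ now shows that the $M$-independent part of $\Gamma^{(5)}-\kappa$ is $O(\delta^4)$. Through third order, only the terms in $M^2$ and $aM^2$ survive.

### C. Second and third order

Put $J=am$, $y=\kappa^2-\frac14$ and $h=\kappa+\frac12$, and work to first order in $J$. At $M=0$ we have $U(\gamma)=J/(\gamma+\frac12)$, and (32) becomes

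$$\gamma^2-\lambda^2=J\,\frac{2\omega\gamma^2-\mu\lambda}{\gamma^2-1/4}.$$

Setting $\gamma=\kappa$ gives $\lambda=\kappa+J(\mu-2\kappa\omega)/2y$, in agreement with [6].

Insert this value in (31), and write $b=(\kappa+1)\omega-\kappa\mu$. The coefficient of $M^2$ in $U(\kappa)$ is $U^{(0)}+JU^{(1)}$, where

$$U^{(0)}=\frac{b-4\omega}{2h},\qquad U^{(1)}=-\frac{2\omega b}{h^3}-\frac{\mu(\mu-2\kappa\omega)}{4hy}-\frac{\mu^2}{2h(h+1)}-\frac{b(\omega-2\kappa\mu)}{4h^3(h^2-1)} .$$

The terms of (32) that are linear in $M^2$ give

$$\begin{aligned}\Big[1-J\frac{2\kappa\mu-\omega}{2y^2}\Big]\frac{\gamma^2-\kappa^2}{M^2}={}&\mu^2-4\omega^2+\frac{4J\omega(2\omega^2-\mu^2)}{y}\\&+\Big\{\kappa(\omega+\mu)\Big(1-\frac{J\mu}y\Big)(U^{(0)}+JU^{(1)})+\big[(\kappa,\mu)\mapsto(-\kappa,-\mu)\big]\Big\}.\end{aligned}\tag{35}$$

We collect terms and restore both signs of $\kappa$. For every $j\ge\frac32$ the result is

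$$\sin^2\pi(\nu-j)=\pi^2(\nu_{(2)}+\nu_{(3)})^2+O(\delta^6),\tag{36}$$

where

$$\nu_{(2)}=-\frac{M^2\big[(30\kappa^2-4)\omega^2-6\kappa\,\omega\mu-(6\kappa^2-1)\mu^2\big]}{2|\kappa|(4\kappa^2-1)},\tag{37}$$

$$\begin{aligned}\nu_{(3)}=\frac{4M^2am}{|\kappa|(4\kappa^2-1)^2(4\kappa^2-9)}\Big[&16\kappa^2(5\kappa^2-11)\omega^3-3\kappa(12\kappa^2-25)\omega^2\mu\\&-3(16\kappa^4-36\kappa^2+3)\omega\mu^2+3\kappa(4\kappa^2-7)\mu^3\Big].\end{aligned}\tag{38}$$

Whenever $\nu_{(2)}\ne0$, a branch of $\nu$ thus satisfies $\nu=j+\nu_{(2)}+\nu_{(3)}+O(\delta^4)$. The coefficients of $\mu^2$ and $\omega\mu$, which are zero in [13], never vanish.

Two limits check (37). At $\mu=0$ it is the MST coefficient for spin $\frac12$ [3]. For large $|\kappa|$ it tends to $-3M^2(5\omega^2-\mu^2)/4|\kappa|$, the value corresponding to the geodesic periastron advance.

### D. The special case $j=1/2$

For $\kappa=1$, both sources of poles enter $\Gamma_4$.

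The pole of $1/Q(2-\gamma)$ is multiplied by $\partial U(-\gamma)/\partial U(1-\gamma)$. By (31), this derivative is proportional to

$$p(1-\gamma)p(\gamma-1)+\mu^2Q(1-\gamma)=-k^2(1-\lambda)^2+O(\delta^3).$$

This pole therefore cancels.

The term in $E$ contributes $(d^2+4J^2)E/(\lambda-1)$ to the singular part of $U(-\gamma)$. Here $d^2+4J^2=M^2$, because $m^2=\frac14$. Multiplying by $p(-1)=\mu-\omega$ at leading order, we find

$$2\operatorname*{Res}_{\lambda=1}\Gamma_4=-M^2E(\omega-\mu).$$

The coefficient of $\delta^4$ in (34) is $\pi\sin(2\pi\lambda)\,\Gamma_4$, which tends to $2\pi^2\operatorname{Res}\Gamma_4$ as $\lambda\to1$. It vanishes at $M=0$, so the $M$-independent part of $\Gamma^{(3)}-1$ is $O(\delta^3)$. Using (37), we obtain for $\kappa=\pm1$

$$\frac{\sin^2\pi(\nu-\frac12)}{\pi^2M^4}=\frac{(26\omega^2-6\kappa\omega\mu-5\mu^2)^2}{36}-2\omega(\omega-\kappa\mu)(2\omega^2-\mu^2)+O(\delta^5).\tag{39}$$

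The quartic equals $25\mu^4/36$ at $\omega=0$ and $-3\mu^4/16$ at $\omega=\kappa\mu/2$. Since it changes sign, it is not the square of a polynomial. Hence $\nu$ has no double power series in $(\omega,\mu)$ for $j=\frac12$. It is also non-real for some arbitrarily small real values of these parameters.

### E. Finite frequency

At any fixed real $\omega$, the function $\cos2\pi\nu$ in (25) has a convergent Taylor series in $\mu$, because $\lambda$ does.

The first-order coefficient of this series is analytic in $\omega$. By (36), (37) and (39), it is nonzero for small $\omega\neq0$, for every $j$. It can therefore vanish only at isolated frequencies. Thus $\nu$ depends on the mass already at first order also in the semi-analytical regime of [13].

## V. Conclusion

The MST method extends to massive fermions without lengthening its recurrence. Equations (14), (25) and (29) give the radial solutions, the renormalized angular momentum and the scattering amplitudes in all four regimes of [13,14]. At low energy the mass changes $\nu$ at second order, and rotation first enters at third order. The mode $j=\frac12$ has the algebraic leading behaviour (39).

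The series require $d>0$ and $\omega^2\neq\mu^2$, and on the set excluded by (9) the amplitudes must be obtained as limits. Formula (25) has none of these restrictions. All results are analytic, and no numerical tests are reported.

## Appendix A: Contiguous relations

Comparison of power-series coefficients gives, for Gauss functions of argument $x$,

$$F(\mathsf a,\mathsf b+1;\mathsf c+1)-F(\mathsf a,\mathsf b;\mathsf c)=\frac{\mathsf a(\mathsf c-\mathsf b)x}{\mathsf c(\mathsf c+1)}F(\mathsf a+1,\mathsf b+1;\mathsf c+2),\tag{A1}$$

$$F(\mathsf a,\mathsf b;\mathsf c+1)-F(\mathsf a,\mathsf b;\mathsf c)=-\frac{\mathsf a\mathsf b\,x}{\mathsf c(\mathsf c+1)}F(\mathsf a+1,\mathsf b+1;\mathsf c+2),\tag{A2}$$

$$(1-x)F(\mathsf a,\mathsf b;\mathsf c)-F(\mathsf a-1,\mathsf b-1;\mathsf c-1)=-\frac{(\mathsf c-\mathsf a)(\mathsf c-\mathsf b)x}{\mathsf c(\mathsf c-1)}F(\mathsf a,\mathsf b;\mathsf c+1).\tag{A3}$$

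Take $(\mathsf a,\mathsf b,\mathsf c)=(-\gamma-\sigma,-\gamma-i\epsilon,-2\gamma)$ and $x=1/z$. Then (A1) and (A2) are the two entries of the second relation in (11). The upper entry of the third relation is (A3). Its lower entry is (A1) with parameters $(\mathsf b,\mathsf a-1,\mathsf c-1)$.

The first relation in (11) is equivalent to the termwise identities

$$[(z-1)\partial_z-\sigma-i\epsilon]f_\gamma=(\gamma-i\epsilon)\tilde f_\gamma,\qquad [z\partial_z-\sigma+i\epsilon]\tilde f_\gamma=(\gamma+i\epsilon)f_\gamma .$$

For the outer solution, use a basis in which $B=\operatorname{diag}(t,0)$. The diagonal entries of $G$ are then $-i\eta$ and $i\eta$. The first relation in (18) is equivalent to

$$[z\partial_z-tz-\sigma+i\eta]\phi_\gamma=(\gamma+i\eta)\tilde\phi_\gamma,\qquad [z\partial_z-\sigma-i\eta]\tilde\phi_\gamma=(\gamma-i\eta)\phi_\gamma ,$$

which again hold termwise. The confluent limits of (A1) and (A2) are

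$$\mathrm M(\mathsf a+1,\mathsf c+1)-\mathrm M(\mathsf a,\mathsf c)=\frac{(\mathsf c-\mathsf a)x}{\mathsf c(\mathsf c+1)}\mathrm M(\mathsf a+1,\mathsf c+2),$$

$$\mathrm M(\mathsf a,\mathsf c+1)-\mathrm M(\mathsf a,\mathsf c)=-\frac{\mathsf a x}{\mathsf c(\mathsf c+1)}\mathrm M(\mathsf a+1,\mathsf c+2).$$

With $\mathsf c=2\gamma-1$ they give the third relation in (18). With $\mathsf c=2\gamma$ they give

$$\Psi_\gamma/z=C_{\gamma-1}+\frac{t\,C_\gamma\Sigma_\gamma}{2\gamma(2\gamma+1)}.\tag{A4}$$

Dividing the two differential relations by $z$ and inserting (A4) yields the second relation in (18).

Finally, the hypergeometric and Kummer equations read

$$\varrho^{-1}\big(\varrho\,z(z-1)H_\gamma'\big)'+(\sigma-\tfrac12)^2H_\gamma=(\gamma+\tfrac12)^2H_\gamma,\qquad \varrho=z^{i\epsilon-\sigma}(z-1)^{-i\epsilon-\sigma},$$

$$\hat\varrho^{-1}\big(\hat\varrho\,z^2C_\gamma'\big)'+\big[(\sigma-\tfrac12)^2+t(\sigma-1+i\eta)z\big]C_\gamma=(\gamma+\tfrac12)^2C_\gamma,\qquad \hat\varrho=z^{-2\sigma}e^{-tz}.$$

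It follows that, on any circle $|z|>1$,

$$\oint\frac{dz}{2\pi i}\,\varrho\,H_{\gamma_n}H_{-\gamma_l-1}=\oint\frac{dz}{2\pi i}\,\hat\varrho\,C_{\gamma_n}C_{-\gamma_l-1}=\delta_{nl}.\tag{A5}$$

Indeed, the integrands are single-valued. For $n\neq l$ the eigenvalues differ, because $2\gamma\notin\mathbb Z$, and integration by parts gives zero. For $n=l$ the leading term of each integrand is $1/z$.
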